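\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\Ot}{\widetilde O}

\title{Name-Independent Routing in Directed Graphs with Linear Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham, Gavoille, and Malkhi [DISC'04; SPAA'06] showed that in a weighted undirected graph, tables of $\Ot(n^{1/k})$ bits suffice to route with stretch $O(k)$ to a destination known only by an arbitrary name. For directed graphs, the best published roundtrip stretch for general $k$ is $O(k^2)$, due to Arias, Cowen, and Laing [PODC'03], and it requires polynomially bounded weights.

In this paper, we obtain linear stretch in directed graphs. Every strongly connected graph with positive edge weights has a name-independent routing scheme with roundtrip stretch $12.66k+O(1)$ and $\Ot(n^{1/k})$ bits at every vertex, whatever its aspect ratio. This is optimal up to a constant factor in the stretch.

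The same scheme improves the best bounds for weighted undirected graphs with worst-case storage. It lowers the stretch from $25.6k$ to $19.55k$, and the expected stretch from $14.62k$ to $13.44k$, up to additive constants. It also removes the dependence of these bounds on the aspect ratio. We adapt the strict clusters of Chechik and Lifshitz so that every cluster is connected by short closed walks, and we use a flow argument to distribute a search tree over such a cluster.
\end{abstract}

\section{Introduction}

In 1989, Awerbuch, Bar-Noy, Linial, and Peleg~\cite{ABLP89} distinguished two versions of compact routing. In a \emph{labeled} scheme, the designer gives each vertex a label that describes its location, and a sender must know the label of its destination. In a \emph{name-independent} scheme, the sender knows only a name that was fixed in advance and says nothing about the network. The packet has to discover where its destination is, and this search counts toward the length of its route.

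For undirected graphs with tables of $\Ot(n^{1/k})$ bits, the first name-independent schemes had stretch exponential in $k$. Awerbuch and Peleg~\cite{AP92} reduced it to $O(k^2)$, and Abraham, Gavoille, and Malkhi (AGM)~\cite{AGM04} to $O(k)$. In both results the tables grow with $\log\Delta$, where $\Delta$ is the aspect ratio. AGM later gave a \emph{scale-free} scheme, whose tables do not depend on $\Delta$~\cite{AGM06u}, and proved that linear stretch is necessary~\cite{AGM06l}. Recently, Chechik, Kadria, Lifshitz, and Roditty~\cite{CKLR26} reduced the leading constant for weighted graphs from $96$ to $25.6(1+\varepsilon)^2$, with tables of size $\Ot(\varepsilon^{-1}n^{1/k}\log\Delta)$.

In \emph{directed} graphs, compact tables cannot approximate one-way distances. Following Cowen and Wagner~\cite{CW04}, one measures the route of a packet together with the route of its reply, and compares the total to the \emph{roundtrip distance}
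\[
\rho(u,v)=\dist(u\to v)+\dist(v\to u).
\]
Labeled routing in this model has caught up with the undirected case. Roditty, Thorup, and Zwick~\cite{RTZ08} obtained stretch $4k+\varepsilon$, and Chechik and Lifshitz~\cite{CL26} obtained a scale-free scheme with stretch $4k-5$, matching Thorup and Zwick~\cite{TZ01}.

Name-independent routing has not caught up. Arias, Cowen, and Laing~\cite{ACL08} obtained roundtrip stretch $6$ with tables of size $\Ot(\sqrt n)$. For polynomially bounded weights, they obtained stretch $O(k^2)$ with tables of size $\Ot(n^{1/k})$. To our knowledge, this is still the best published bound for general $k$. As we recall, the conference paper~\cite{AGM06u} announces a directed extension for its full version, but we know of no published proof.

\paragraph{Main problem.}
Does every weighted directed graph have a name-independent routing scheme with tables of $\Ot(n^{1/k})$ bits and roundtrip stretch $O(k)$? Can the tables also be scale-free?

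\subsection{Our Results}

We answer both questions positively. All our storage bounds hold at every vertex.

\paragraph{Directed graphs.}
Our main result is the following.

\begin{theorem}\label{thm:directed}
For every integer $k\ge2$, every strongly connected $n$-vertex directed graph with positive edge weights has a name-independent routing scheme with roundtrip stretch at most
\[
\Bigl(4+\frac{6}{\ln2}\Bigr)k+22<12.66k+22 .
\]
The tables have $O(k^6n^{1/k}\log^4n)$ bits, and the headers have $O(\log^2n)$ bits. Routing is deterministic, and the scheme can be constructed in expected polynomial time.
\end{theorem}

We may assume $k=O(\log n)$, so the tables have size $\Ot(n^{1/k})$. AGM~\cite{AGM06l} proved that name-independent routing with stretch below $2k+1$ in weighted undirected graphs requires $\Omega((n\log n)^{1/k})$-bit tables. Apply this with $k-1$ in place of $k$, and replace every edge by two opposite edges. For fixed $k$, tables of size $\Ot(n^{1/k})$ then force roundtrip stretch at least $k$. Thus Theorem~\ref{thm:directed} is optimal up to a constant factor in the stretch. We do not determine the best constant, and for very small $k$ the schemes of~\cite{ACL08} remain better.

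\paragraph{Undirected graphs.}
The same construction improves both bounds of~\cite{CKLR26} for weighted graphs with worst-case storage.

\begin{theorem}\label{thm:undirected}
For every integer $k\ge2$, every connected undirected graph with positive edge weights has name-independent routing schemes with the table and header sizes of Theorem~\ref{thm:directed} and
\begin{enumerate}
\item stretch $(8+8/\ln2)k+35<19.55k+35$, with deterministic routing;
\item expected stretch $(8+2e)k+O(1)\le13.44k+O(1)$ for every pair, when the source makes one random choice.
\end{enumerate}
\end{theorem}

\begin{center}\small
\begin{tabular}{llll}
\hline
Weighted graphs & Stretch & Table size & Reference\\
\hline
directed & $O(k^2)$ & $\Ot(n^{1/k})$, polynomial weights & \cite{ACL08}\\
directed & $12.66k+O(1)$ & $\Ot(n^{1/k})$ & Theorem~\ref{thm:directed}\\
\hline
undirected & $25.6(1+\varepsilon)^2k+O(1)$ & $\Ot(\varepsilon^{-1}n^{1/k}\log\Delta)$ & \cite{CKLR26}\\
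undirected & $19.55k+O(1)$ & $\Ot(n^{1/k})$ & Theorem~\ref{thm:undirected}\\
\hline
undirected, expected & $14.62(1+\varepsilon)^2k+O(1)$ & $\Ot(\varepsilon^{-1}n^{1/k}\log\Delta)$ & \cite{CKLR26}\\
undirected, expected & $13.44k+O(1)$ & $\Ot(n^{1/k})$ & Theorem~\ref{thm:undirected}\\
\hline
\end{tabular}
\end{center}

\paragraph{Replicated objects.}
Section~\ref{sec:further} extends Theorem~\ref{thm:directed} to objects stored at several vertices. A request is then served at $O(k)$ times the roundtrip distance to the nearest copy.

\subsection{Related Work}

\paragraph{Name-independent routing.}
For undirected graphs and $k=2$, Abraham et al.~\cite{AGMNT08} obtained the optimal stretch $3$. Smaller constants than ours are known in two easier undirected settings~\cite{CKLR26}: about $11.54k$ in unweighted graphs, and about $5.77k$ when only the average table size is bounded. We do not improve these.

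\paragraph{Sources of our techniques.}
Our clusters are a variant of the strict clusters of Chechik and Lifshitz~\cite{CL26}, and our covering and overlap arguments follow theirs. Searching at doubling scales goes back to~\cite{AP92}. Spreading a dictionary over a tree with short edges is the central idea of~\cite{AGM04}. R\"acke and Schmid~\cite{RS19} used single-commodity flows in compact oblivious routing to move packets between two distributions without prescribing their pairing. We use the same freedom, together with the classical fact that a minimum-cost flow can be supported on a forest. Shifting a geometric sequence is standard in online search~\cite{KRT96}. Charging the cost of a search to the levels of the hierarchy appears in~\cite{KR25,CKLR26}, and our term $8k/\ln2$ equals the leading term of the unweighted bound in~\cite{CKLR26}.

\section{Preliminaries}

Let $G=(V,E)$ be a strongly connected directed graph with $n\ge2$ vertices and positive edge weights. We view an undirected edge as two opposite directed edges. For $S\subseteq V$, let $\rho_S$ be the roundtrip distance in the induced subgraph $G[S]$, and write $\rho=\rho_V$. Let $B(u,r)=\{v:\rho(u,v)\le r\}$. A closed walk of length at most $r$ through $u$ stays inside this ball, so
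\begin{equation}\label{eq:ball}
\rho_{B(u,r)}(u,v)\le r\qquad\text{for every }v\in B(u,r).
\end{equation}
Logarithms are in base $2$. We fix $k\ge2$ and set
\[
q=n^{1/k},\qquad b=2^{\lceil\log q\rceil},\qquad c=2+\tfrac1k,\qquad
\Theta=\{2,\ 2+\tfrac1k,\ 2+\tfrac2k,\ \ldots,\ 2k+1\}.
\]
Thus $q\le b<2q$, $b\ge2$, and $|\Theta|=O(k^2)$.

\paragraph{The routing model.}
We use the model of~\cite{ACL08}. An adversary chooses distinct vertex names and the port numbers of the outgoing edges, each of $O(\log n)$ bits. Preprocessing then assigns a table to every vertex. A packet starts at $u$ with only the name of $v$. Each vertex uses its table and the header to choose a port, and may rewrite the header. Once the packet arrives, $v$ sends a reply to $u$, for which it may use the received header. The \emph{roundtrip stretch} is the largest ratio between the total length of these two routes and $\rho(u,v)$. In undirected graphs, the \emph{stretch} compares the first route alone to $\dist(u,v)$.

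\paragraph{Routing in forests.}
We need one published result.

\begin{lemma}[\cite{FG01,TZ01}]\label{lem:tree}
In an undirected tree with at most $n$ vertices and fixed $O(\log n)$-bit ports, one can assign in polynomial time an $O(\log^2n)$-bit \emph{address} to every vertex, such that the addresses of $x\ne y$ determine the port at $x$ of the first edge on the path to $y$.
\end{lemma}

An \emph{oriented forest} is a set of directed edges that has no cycle when directions are ignored. In particular, it has no two opposite edges. Give each of its edges a dummy port at its head, and apply Lemma~\ref{lem:tree} to each component. If the forest contains a directed path from $x$ to $y$, then a packet at $x$ that carries the address of $y$ follows this path and never uses a dummy port. Each vertex stores only its own address.

\subsection{The Chechik--Lifshitz Blueprint}

As in Thorup and Zwick~\cite{TZ05}, sample
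\[
V=A_0\supseteq A_1\supseteq\cdots\supseteq A_{k-1}\supseteq A_k=\emptyset,
\]
where, for $1\le i<k$, each vertex of $A_{i-1}$ enters $A_i$ independently with probability $1/q$. A vertex of $A_i\setminus A_{i+1}$ is a \emph{center of level $i$}. In the classical construction, $v$ joins the cluster of such a center $w$ when $w$ is closer to $v$ than all of $A_{i+1}$. For roundtrip distances, this cluster may miss the paths between $w$ and $v$.

Chechik and Lifshitz~\cite{CL26} solve this by working from the top level down. The \emph{strict cluster} of $w$ is the largest set $S$ in which every $v$ satisfies $\rho_S(w,v)<R_{i+1}(v)$. Here $R_{i+1}(v)$ is the best distance that $v$ has achieved \emph{inside} a cluster of a higher level. Every vertex then lies in few clusters, and every closed walk lies in a cluster with a nearby center. We prove all the properties of our variant below.

\section{Technical Overview}

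\subsection{Why the Undirected Search Fails}

Suppose that $u$ knows $r=\rho(u,v)$. It can choose a cluster that contains $B(u,r)$ and whose center $w$ is at distance $O(kr)$. It remains to translate the name of $v$ into an address in this cluster. The translation table is too large for one vertex, so it is stored as a $b$-ary search tree of depth up to $k$, with its nodes spread over the cluster. If each of the $k$ hops crosses the cluster, the stretch is $\Theta(k^2)$.

In undirected graphs, AGM~\cite{AGM04} span the cluster by a tree with edges of length at most $r$. A vertex with many children hands its part of the table to them. The packet descends the tree once, and each hop adds only a step to a child and back.

In a directed graph, the way back from a child is a path that may have many edges. The return paths of different vertices can share a vertex and leave it through different ports. That vertex cannot store all these ports, and the header cannot list the whole path. Sending each return through a labeled scheme costs stretch $O(k)$, which again gives $O(k^2)$.

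\subsection{Strict Clusters for Chains}

We first need clusters that are connected by short closed walks. A \emph{chain} is a sequence of such walks, each touching the next. Both its total length and its longest walk matter to us. For each $\theta\in\Theta$, we merge them into a single cost, and a vertex stays in a cluster if it beats the higher levels for at least one $\theta$. The definition of strict clusters tolerates this change, since adding vertices to a cluster never increases any of these costs. We obtain one hierarchy that serves all scales.

\subsection{Uncrossing a Search Tree}

Inside a cluster, we place the nodes of a search tree as if all shortest paths were available for routing. We then use the fact that it does not matter which nodes are the children of a given node, since the keys can be assigned afterwards. The hops between two consecutive layers therefore form a single-commodity flow. We reroute this flow on a forest without increasing its cost, and in a forest we can route compactly. This preserves only the average length of a search, so we store the keys at the leaves whose searches are not much longer than average.

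\subsection{Choosing the Scales}

The source does not know $\rho(u,v)$, and tries doubling scales. As the scale grows, the source moves to centers of higher levels. Moving up one level at scale $s$ adds about $2s$ to the radius of this search and of all later ones. There are only $k-1$ such moves, and the source knows their scales in advance. It shifts its doubling sequence to make their total contribution small.

\section{Strict Clusters with Short Links}

\subsection{Construction}

\paragraph{Chains.}
A \emph{chain in $S$} from $w$ to $v$ is a sequence $w=x_0,x_1,\ldots,x_\ell=v$ of vertices of $S$. Its \emph{links} have lengths $\rho_S(x_{i-1},x_i)$. Its \emph{length} is the sum of these values and its \emph{width} is their maximum; both are $0$ if $\ell=0$. By the triangle inequality, the length is at least $\rho_S(w,v)$. For $\theta\in\Theta$, let
\[
\beta^\theta_S(w,v)=\min\ \max\{\text{width},\ \text{length}/\theta\},
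\]
where the minimum is over all chains in $S$ from $w$ to $v$, and is $\infty$ if there are none. Thus $\beta^\theta_S(w,v)\le r$ exactly when some chain has width at most $r$ and length at most $\theta r$. Enlarging $S$ never increases $\beta_S^\theta$.

\paragraph{Clusters.}
Set $R^\theta_k(v)=\infty$ for all $v$ and $\theta$, and process the levels $i=k-1,\ldots,0$. For a center $w$ of level $i$, call a set $S$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\text{every $v\in S$ has some $\theta\in\Theta$ with}\quad\beta^\theta_S(w,v)<R^\theta_{i+1}(v).
\end{equation}
A union of admissible sets is admissible. The \emph{cluster} $S(w)$ is the largest admissible set. After constructing the clusters of level $i$, set
\[
R^\theta_i(v)=\min_{w\in A_i}\beta^\theta_{S(w)}(w,v).
\]
The minimum ranges over all centers of level at least $i$, so $R_i^\theta\le R_{i+1}^\theta$.

Since weights are positive and $w\notin A_{i+1}$, we have $R^\theta_{i+1}(w)>0$. Hence $\{w\}$ is admissible and $w\in S(w)$. Every vertex of $S(w)$ has a chain of finite length from $w$, so $G[S(w)]$ is strongly connected.

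To compute $S(w)$, start from $V$ and repeatedly delete a vertex that violates~\eqref{eq:admissible} in the current set. No vertex of $S(w)$ is ever deleted, since the first such vertex would still have its chains in $S(w)$. The values $\beta^\theta_S$ are found by one shortest-path computation for each possible width, so the construction takes polynomial time.

\subsection{Covering the Balls}

\begin{lemma}\label{lem:cover}
For every vertex $u$ there are numbers $0=s_0\le s_1\le\cdots\le s_k=\infty$, and a center $w_j$ for each $j$ with $s_j<s_{j+1}$, with the following property. Let
\[
a(r)=c\sum_{j\,:\,s_j\le r}s_j .
\]
For every $r>0$ with $s_j\le r<s_{j+1}$, there is a value $\theta(r)\in\Theta$ with $\theta(r)\,r\le a(r)+cr$, such that every $v\in B(u,r)$ belongs to $S(w_j)$ and satisfies
\[
\beta^{\theta(r)}_{S(w_j)}(w_j,v)\le r
\qquad\text{and}\qquad
\rho_{S(w_j)}(w_j,v)\le a(r)+2r .
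\]
\end{lemma}

\begin{proof}
Write $a_j=c(s_0+\cdots+s_j)$. For $j\ge1$, let $s_j$ be the least $r\ge s_{j-1}$ for which there are $w\in A_j$, $y\in B(u,r)$, and a chain in $S(w)$ from $w$ to $y$ of width at most $r$ and length at most $a_{j-1}+cr$. If $A_j=\emptyset$, let $s_j=\infty$. Otherwise the minimum exists: each choice of $w$, $y$, and a chain without repeated vertices imposes only non-strict lower bounds on $r$, and there are finitely many choices. Let $w_j$ and $y_j$ attain it. For $j=0$, take $w_0=y_0=u$ with the trivial chain.

Thus, whenever $s_j$ is finite, $y_j\in B(u,s_j)$ and $S(w_j)$ contains a chain from $w_j$ to $y_j$ of width at most $s_j$ and length at most $a_j$. If $w_j\in A_{j+1}$, this same chain shows that $s_{j+1}=s_j$.

Now fix $r>0$ with $s_j\le r<s_{j+1}$. Then $w_j$ has level exactly $j$, and $a(r)=a_j\le c(k-1)r<(2k-1)r$. Let $\theta=\theta(r)$ be the smallest element of $\Theta$ with $\theta r\ge a_j+2r$. It exists, and the spacing of $\Theta$ gives $\theta r\le a_j+cr$.

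We claim that
\begin{equation}\label{eq:gap}
R^\theta_{j+1}(v)>r\qquad\text{for every }v\in B(u,r).
\end{equation}
Otherwise, some $w\in A_{j+1}$ has a chain in $S(w)$ to a vertex of $B(u,r)$, of width at most $r$ and length at most $\theta r\le a_j+cr$. This gives $s_{j+1}\le r$, a contradiction.

Let $S'=S(w_j)\cup B(u,r)$. For $v\in B(u,r)$, extend the chain from $w_j$ to $y_j$ by the vertices $u$ and $v$. By~\eqref{eq:ball}, both new links have length at most $r$ in $S'$. The extended chain has width at most $r$ and length at most $a_j+2r\le\theta r$. By~\eqref{eq:gap}, $v$ satisfies~\eqref{eq:admissible} in $S'$. The vertices of $S(w_j)$ still satisfy it, so $S'$ is admissible. Maximality gives $S'=S(w_j)$, and the extended chain proves both inequalities.
\end{proof}

\subsection{Overlap}

\begin{lemma}\label{lem:overlap}
With high probability, every vertex belongs to $O(k^3q\log n)$ clusters.
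\end{lemma}

\begin{proof}
By a Chernoff bound, there are $O(q\log n)$ centers of level $k-1$ with high probability. Fix a vertex $v$, a level $i\le k-2$, and $\theta\in\Theta$. We bound the number of centers $w$ of level $i$ with $\beta^\theta_{S(w)}(w,v)<R^\theta_{i+1}(v)$.

Condition on $A_i$ and on $A_{i+2},\ldots,A_k$. This determines all the values $R_{i+2}$. For each $w\in A_i\setminus A_{i+2}$, let $S^+(w)$ be the largest set that satisfies~\eqref{eq:admissible} with $R_{i+2}$ in place of $R_{i+1}$. Sort these vertices by $\kappa(w)=\beta^\theta_{S^+(w)}(w,v)$, breaking ties by name. This order does not depend on $A_{i+1}$.

If $w'\in A_{i+1}\setminus A_{i+2}$, then $S(w')=S^+(w')$, so $R^\theta_{i+1}(v)\le\kappa(w')$. If $w$ has level $i$, then $S(w)\subseteq S^+(w)$, because $R_{i+1}\le R_{i+2}$. Every center $w$ that we count therefore satisfies
\[
\kappa(w)\le\beta^\theta_{S(w)}(w,v)<R^\theta_{i+1}(v)\le\kappa(w').
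\]
So it precedes every vertex of $A_{i+1}$ in the order.

Under the conditioning, the sorted vertices belong to $A_{i+1}$ independently. The probability is $1/(q+1)$ if $i<k-2$ and $1/q$ if $i=k-2$. Hence we count more than $2Cq\ln n$ centers with probability at most $n^{-C}$. The lemma follows from a union bound over $v$, $i$, and $\theta$, and from summing over the $O(k^3)$ pairs $(i,\theta)$.
\end{proof}

\section{Distributed Dictionaries in Directed Graphs}

A \emph{record} consists of a name, called its \emph{key}, and $O(\log^2n)$ further bits. In this section we store a set of records in a search tree, each of whose nodes is \emph{hosted} by a vertex of the graph.

\begin{theorem}\label{thm:dictionary}
Let $G[S]$ be strongly connected, $w\in S$, $\theta\in\Theta$, and $r\ge0$. Let $X\subseteq S$ have size $N=2^t$, and suppose that $\beta^\theta_S(w,x)\le r$ for every $x\in X$. Any set of at most $2N$ records with distinct keys can be stored in $S$, in randomized polynomial time, so that the following hold.
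\begin{enumerate}
\item A packet that starts at $w$ with a name returns to $w$ with the record of this name, or reports that there is none. It travels a distance of at most $(\theta+k-1)r$, with a header of $O(\log^2n)$ bits.
\item The root is hosted by $w$, and every other node has a height in $\{0,\ldots,k-2\}$. A node of height $0$ takes $O(kb\log^2n)$ bits. The root and the remaining nodes take $O(b\log^2n)$ bits each.
\item For each height $g$, each vertex hosts at most one non-root node of height $g$, and it does so with probability at most $1/b$.
\item Apart from the nodes it hosts, each vertex of $S$ stores $O(k\log^2n)$ bits.
\end{enumerate}
\end{theorem}

Throughout this section, $\dist$ denotes distance in $G[S]$.

\subsection{Uncrossing}

\begin{lemma}\label{lem:uncross}
Let $x_1,\ldots,x_m$ and $y_1,\ldots,y_m$ be vertices of $S$, with repetitions allowed. One can compute an oriented forest $F$ in $G[S]$, a permutation $\pi$, and a directed path in $F$ from each $x_i$ to $y_{\pi(i)}$, such that these paths have total length at most $\sum_i\dist(x_i\to y_i)$.
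\end{lemma}

\begin{proof}
Send one unit of flow along a shortest path from each $x_i$ to $y_i$. The cost of a unit on an edge is the weight of the edge.

Suppose that the support of the flow contains a cycle when directions are ignored, possibly a pair of opposite edges. Pushing flow around this cycle increases the flow on its forward edges and decreases it on its backward edges. For one of the two directions, this does not increase the cost. Since weights are positive, that direction has a backward edge. Push until some edge carries no flow. The flow remains integral, the net flow out of every vertex is unchanged, and the support shrinks.

Repeat until the support is an oriented forest $F$. Pair occurrences of the same vertex in the two lists by empty paths. The flow decomposes into unit paths that join the remaining $x$'s to the remaining $y$'s. Their total length is the cost of the flow.
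\end{proof}

\subsection{Construction}

If $N\le b$, then $w$ stores all the records. Assume that $N>b$, which implies $r>0$.

\paragraph{Intervals.}
Form an undirected graph on $S$ in which $x$ and $y$ are joined by a link of length $\rho_S(x,y)$ whenever this value is at most $r$. Let $\tau$ be a shortest-path tree from $w$ in this graph. It contains every $x\in X$, at distance at most $\theta r$ from $w$.

List $X$ in a preorder of $\tau$, and split the list into $b$ \emph{blocks} of $M=N/b$ consecutive vertices. Let $h$ be the least integer with $M\le b^h$. Since $2\le M\le b^{k-1}$, we have $1\le h\le k-1$. For $0\le g<h$, split the list into \emph{$g$-intervals} of $b^g$ consecutive vertices. Both $M$ and $b^g$ are powers of two, so each interval lies in one block.

\paragraph{Hosts.}
The host of a $0$-interval $I=\{x\}$ is $f(I)=x$. For a larger interval $I$, let $\lca(I)$ be its lowest common ancestor in $\tau$. The last vertex of $I$ is a proper descendant of $\lca(I)$. The host $f(I)$ is the child of $\lca(I)$ whose subtree contains this vertex.

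\paragraph{The initial tree.}
Choose a block uniformly at random. Its $g$-intervals are the nodes of height $g$. The root is hosted by $w$, and its children are the at most $b$ nodes of height $h-1$. The children of a $g$-interval with $g\ge1$ are the $b$ intervals of the next smaller size inside it. The tree has $M$ leaves.

\paragraph{Rewiring.}
For each height $g$, apply Lemma~\ref{lem:uncross} with one pair for each node of height $g$: the host of its parent and its own host. Let $F_g$ and $\pi$ be the result. Reattach the $\pi(i)$-th node to the former parent of the $i$-th node. Every node keeps its number of children, and each hop into height $g$ is now a directed path in $F_g$.

The \emph{tour} of a leaf starts at $w$, follows these paths down to the leaf, and returns to $w$ along a shortest-path in-tree of $G[S]$. Call a leaf \emph{good} if its tour has length at most $(\theta+k-1)r$.

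\paragraph{Storing the records.}
Sort the records by key, and distribute them as evenly as possible among the good leaves, from left to right. Delete every non-root node with no record in its subtree. For each remaining child, an internal node stores the smallest key below that child and the address of the child's host in the appropriate forest. Every vertex stores its addresses in $F_0,\ldots,F_{h-1}$ and its port in the in-tree.

A search moves to the last child whose smallest key does not exceed the requested name, or to the first child if there is no such child. It reads the records at the leaf and returns to $w$.

\subsection{Analysis}

\begin{claim}\label{clm:hosts}
For each $g$, distinct $g$-intervals have distinct hosts.
\end{claim}

\begin{proof}
This is clear for $g=0$. For $g\ge1$, the subtree of $f(I)$ contains the last vertex of $I$, but not all of $I$. A subtree is contiguous in preorder, so $I$ contains the first vertex of $X$ in this subtree. That vertex lies in only one $g$-interval, so $f(I)$ determines $I$.
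\end{proof}

\begin{claim}\label{clm:good}
At least $M/(3k)$ leaves are good.
\end{claim}

\begin{proof}
First consider the initial tree, with every hop following a shortest path. Fix a leaf $\{x\}$ with ancestors $I_{h-1}\supset\cdots\supset I_1$. The vertices $\lca(I_{h-1}),\ldots,\lca(I_1)$ appear in this order on the path of $\tau$ from $w$ to $x$. Walk down this path, step from each $\lca(I_g)$ to $f(I_g)$ and back, and finally walk up from $x$ to $w$. This walk visits the hosts in the required order.

Crossing a link $\{y,z\}$ once in each direction costs $\rho_S(y,z)$ in $G[S]$. The path to $x$ and back therefore costs at most $\theta r$, and each of the $h-1$ side steps costs at most $r$. So every tour in the initial tree has length at most $(\theta+k-2)r$.

Both before and after rewiring, a node of height $g$ has $b^g$ leaves below it. In both trees, the sum of the lengths of all tours equals
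\[
\sum_{g=0}^{h-1}b^g\cdot(\text{total length of the hops into height }g)\;+\sum_{\text{leaves }\{x\}}\dist(x\to w).
\]
By Lemma~\ref{lem:uncross}, rewiring increases none of these terms. The average tour thus still has length at most $(\theta+k-2)r$. By Markov's inequality, the fraction of good leaves is at least $1/(\theta+k-1)\ge1/(3k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
Every search follows the tour of a good leaf. Its header holds the name, the current height, and one address or record. This proves~(1). There are at most $2bM$ records, so by Claim~\ref{clm:good} each leaf receives at most $6kb$ of them. Internal nodes have at most $b$ children, which proves~(2). By Claim~\ref{clm:hosts}, a vertex is the host of at most one $g$-interval, and this interval lies in the chosen block with probability $1/b$. This proves~(3). There are at most $k-1$ forests, which proves~(4).
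\end{proof}

\section{Name-Independent Routing}

\subsection{Construction}

\paragraph{Preprocessing.}
For every center $w$, build a shortest-path in-tree and out-tree of $G[S(w)]$ rooted at $w$. Each vertex of $S(w)$ stores its port in the in-tree and its address in the out-tree. The \emph{rank} of $v\in S(w)$ is its position when $S(w)$ is sorted by $\rho_{S(w)}(w,\cdot)$. The record of $v$ for this cluster contains its name, its address in the out-tree, and its rank.

For every $\theta\in\Theta$, also sort $S(w)$ by $\beta^\theta_{S(w)}(w,\cdot)$. For each $t\ge0$ with $2^t\le|S(w)|$, apply Theorem~\ref{thm:dictionary} to build a dictionary $D(w,\theta,t)$. Its set $X$ consists of the first $2^t$ vertices in this order, and its parameter $r$ is the largest value of $\beta^\theta_{S(w)}(w,\cdot)$ on $X$. It stores the records of the first $\min\{2^{t+1},|S(w)|\}$ vertices. Different dictionaries use independent random choices.

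\paragraph{Probes.}
Fix a source $u$, and take $s_j$, $w_j$, $a(\cdot)$, and $\theta(\cdot)$ from Lemma~\ref{lem:cover}. For a scale $r>0$, let $j$ satisfy $s_j\le r<s_{j+1}$, and write $w=w_j$ and $\theta=\theta(r)$. Let $m\ge1$ be the number of vertices $x$ with $\beta^\theta_{S(w)}(w,x)\le r$, and let $t=\lfloor\log m\rfloor$. The \emph{probe at scale $r$} for a destination $v$ works as follows.
\begin{enumerate}
\item Go from $u$ to $w$ along the in-tree, carrying the address of $u$ in the out-tree.
\item Search for the name of $v$ in $D(w,\theta,t)$.
\item The probe \emph{succeeds} if a record is found and
\begin{equation}\label{eq:accept}
\rho_{S(w)}(w,v)\le a(s_j)+2s_{j+1}.
\end{equation}
In that case, go to $v$ along the out-tree. The reply follows the in-tree to $w$ and the out-tree to $u$.
\item Otherwise, return to $u$ along the out-tree.
\end{enumerate}
To test~\eqref{eq:accept}, the packet compares the rank of $v$ with the number of vertices of $S(w)$ that satisfy the inequality. The source stores this number. No distances are stored anywhere.

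\paragraph{The routing.}
The source has an increasing, unbounded sequence of scales $r_0<r_1<\cdots$, specified below. It performs their probes in order until one succeeds. A probe is determined by the triple $(j,\theta,t)$, and repeating a failed probe is useless. So $u$ stores only the first occurrence of each triple. This list has $O(k^3\log n)$ entries, for any edge weights.

\subsection{Stretch}

Fix $v\ne u$ and write $\rho=\rho(u,v)$. Let $r^*$ be the first scale that is at least $\rho$, and define
\[
P(r)=2a(r)+(k+4)r .
\]

\begin{lemma}\label{lem:probes}
Some probe at a scale at most $r^*$ succeeds. The packet and its reply together travel at most
\[
a(r^*)+2r^*+\sum_{r_i\le r^*}P(r_i).
\]
In an undirected graph, the packet alone travels at most $\sum_{r_i\le r^*}P(r_i)$.
\end{lemma}

\begin{proof}
Consider the probe at a scale $r$. By Lemma~\ref{lem:cover} applied to $u\in B(u,r)$, the paths from $u$ to $w$ and back have total length at most $a(r)+2r$. Since $2^t\le m$, the dictionary was built with a parameter at most $r$. Its search costs at most $(\theta+k-1)r\le a(r)+(k+2)r$. These two costs sum to at most $P(r)$.

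Since $m<2^{t+1}$, Lemma~\ref{lem:cover} shows that the dictionary holds a record for every vertex of $B(u,r)$. These vertices also satisfy~\eqref{eq:accept}, because $a(r)=a(s_j)$ and $r<s_{j+1}$. Thus the probe at scale $r^*$ would succeed.

Let the first success occur at scale $r\le r^*$, with $s_j\le r<s_{j+1}$ and $w=w_j$. We claim that
\begin{equation}\label{eq:deliver}
\rho_{S(w)}(w,v)\le a(r^*)+2r^* .
\end{equation}
If $r^*<s_{j+1}$, this is Lemma~\ref{lem:cover} at scale $r^*$. If $r^*\ge s_{j+1}$, it follows from~\eqref{eq:accept}.

Compared with a failed probe, a successful probe and its reply add exactly the paths from $w$ to $v$ and back. This proves the first bound. In an undirected graph, the path from $u$ to $w$ and the path from $w$ to $v$ each have length at most $(a(r^*)+2r^*)/2$. The successful probe therefore reaches $v$ at cost at most $P(r^*)$, which proves the second bound.
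\end{proof}

\paragraph{The scales.}
Let $\omega$ be the smallest edge weight. For a shift $\varphi\in\{0,\ldots,k-1\}$, consider the scales $r_i=\omega\,2^{i+\varphi/k}$, $i\ge0$. For $s>0$, let $\lceil s\rceil_\varphi$ be the smallest number of the form $\omega\,2^{i+\varphi/k}$, with $i\in\mathbb Z$, that is at least $s$. The source uses a shift that minimizes
\[
\Phi=c\sum_{j\,:\,0<s_j<\infty}\frac{s_j}{\lceil s_j\rceil_\varphi}.
\]

\begin{claim}\label{clm:shift}
The chosen shift satisfies $\Phi\le k/\ln2+1/3$.
\end{claim}

\begin{proof}
As $\varphi$ varies, $\lceil s\rceil_\varphi$ runs through $k$ consecutive terms of a geometric sequence with ratio $2^{1/k}$, all at least $s$. The average of $s/\lceil s\rceil_\varphi$ is therefore at most
\[
\frac1k\sum_{l=0}^{k-1}2^{-l/k}\le\int_0^1 2^{-x}\,dx+\frac1{2k}=\frac1{2\ln2}+\frac1{2k}.
\]
The sum defining $\Phi$ has at most $k-1$ terms, and $c(k-1)<2k-1$. So the average of $\Phi$ is at most $k/\ln2+1-1/(2\ln2)<k/\ln2+1/3$.
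\end{proof}

\begin{lemma}\label{lem:stretch}
The roundtrip stretch is at most $(4+6/\ln2)k+22$. In an undirected graph, the stretch is at most $(8+8/\ln2)k+35$.
\end{lemma}

\begin{proof}
Since $r_0<2\omega\le\rho$, we have $r^*<2\rho$ and $\sum_{r_i\le r^*}r_i<4\rho$.

For each $j$ with $0<s_j\le r^*$, write $r^*=2^{\ell_j}\lceil s_j\rceil_\varphi$, where $\ell_j\ge0$ is an integer. The term $cs_j$ appears in $a(r_i)$ for at most $\ell_j+1$ scales $r_i\le r^*$. Using $(\ell+1)2^{-\ell}\le1$, we get
\[
\sum_{r_i\le r^*}a(r_i)\le\sum_j c\,\frac{s_j}{\lceil s_j\rceil_\varphi}\,(\ell_j+1)2^{-\ell_j}\,r^*\le\Phi r^*\le2\Phi\rho .
\]
In particular, $a(r^*)\le2\Phi\rho$. Moreover,
\[
\sum_{r_i\le r^*}P(r_i)\le(4\Phi+4k+16)\rho .
\]
By Lemma~\ref{lem:probes}, the packet and its reply travel at most $(6\Phi+4k+20)\rho$. In an undirected graph $\rho=2\dist(u,v)$, so the packet travels at most $(8\Phi+8k+32)\dist(u,v)$. Both bounds now follow from Claim~\ref{clm:shift}.
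\end{proof}

\paragraph{Randomized routing.}
Let $\lambda=1+1/k$. The source now stores a list of probes for each of the $k$ sequences $r_i=\omega\lambda^{ki+\varphi}$, $\varphi\in\{0,\ldots,k-1\}$. It chooses $\varphi$ uniformly at random for each packet.

\begin{lemma}\label{lem:random}
In an undirected graph, the expected stretch is at most $(8+2e)k+O(1)$.
\end{lemma}

\begin{proof}
Since $\lambda^k<e$, we always have $r^*<e\rho$. Let $\Gamma$ be the set of numbers $\omega\lambda^l$, $l\ge0$, that are smaller than $e\rho$. Each of them is a scale with probability $1/k$. By Lemma~\ref{lem:probes}, the expected length of the route is at most $\frac1k\sum_{r\in\Gamma}P(r)$.

Summing the geometric series gives $\sum_{r\in\Gamma}r\le(k+1)e\rho$. Next let $0<s<e\rho$. Since $\ln\lambda\ge1/(k+1)$, at most $1+(k+1)\ln(e\rho/s)$ elements of $\Gamma$ are at least $s$. Also $s\ln(e\rho/s)\le\rho$. Each $s_j$ therefore contributes at most $c(k+1+e)\rho$ to $\sum_{r\in\Gamma}a(r)$. The expected length is at most
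\[
\frac{2c(k-1)(k+1+e)+(k+4)(k+1)e}{k}\,\rho=\bigl((4+e)k+O(1)\bigr)\rho ,
\]
and $\rho=2\dist(u,v)$.
\end{proof}

\subsection{Storage}

\begin{lemma}\label{lem:storage}
With high probability, every table has $O(k^6q\log^4n)$ bits.
\end{lemma}

\begin{proof}
Fix a hierarchy that satisfies Lemma~\ref{lem:overlap}. Every cluster has $O(k^2\log n)$ dictionaries, so every vertex takes part in at most $Q=O(k^5q\log^2n)$ dictionaries. Its in-tree ports and its addresses take $O(Qk\log^2n)$ bits.

Fix a vertex and a height. By Theorem~\ref{thm:dictionary}(3), the number of non-root nodes of this height that the vertex hosts is a sum of independent indicators with mean at most $Q/b$. By a Chernoff bound and a union bound, all these numbers are $O(k^5\log^2n)$ with high probability. Height $0$ costs $O(kb\log^2n)$ bits per node, and each of the other $O(k)$ heights costs $O(b\log^2n)$ bits per node. The total is $O(k^6q\log^4n)$ bits.

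Finally, a vertex hosts the roots of its own $O(k^2\log n)$ dictionaries, and it stores at most $k$ lists of $O(k^3\log n)$ probes. Both fit within the bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:directed} and~\ref{thm:undirected}]
The stretch bounds of Lemmas~\ref{lem:stretch} and~\ref{lem:random} hold for every outcome of the preprocessing. We repeat the preprocessing until all tables satisfy Lemma~\ref{lem:storage}. Each attempt takes polynomial time, since the scales are needed only until they pass the largest roundtrip distance. A header contains the name of the destination, the position in the list of probes, the identifier of one dictionary, a rank threshold, the address of the source, and the state of one search. This takes $O(\log^2n)$ bits.
\end{proof}

\section{Further Applications}\label{sec:further}

Suppose that every vertex holds at most $\sigma\ge1$ objects with $O(\log n)$-bit names, and that an object may be held by several vertices.

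\begin{corollary}
With tables of $O(\sigma k^6n^{1/k}\log^4n)$ bits, a packet that starts at $u$ with the name of an object reaches one of its holders and returns to $u$. It travels at most $((4+6/\ln2)k+22)\,\rho(u,v)$, where $v$ is the holder nearest to $u$ in roundtrip distance.
\end{corollary}

\begin{proof}
In each dictionary of $S(w)$, replace the record of a vertex by records for its objects, keeping one record per object. The record of an object gives the address and rank of its holder of smallest rank in all of $S(w)$. The nodes that store records grow by a factor of at most $\sigma$.

If $v=u$, no routing is needed. Otherwise, we repeat the proof of Lemma~\ref{lem:probes} with the nearest holder $v$. Whenever $v\in S(w)$, the recorded holder is at least as close to $w$ as $v$ is. Thus the probe at scale $r^*$ succeeds. The holder reached by the first successful probe satisfies~\eqref{eq:deliver}: by comparison with $v$ if $r^*<s_{j+1}$, and by the test~\eqref{eq:accept} otherwise. The calculation in Lemma~\ref{lem:stretch} is unchanged.
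\end{proof}

\paragraph{Use of AI.}
This paper, including its proofs, was written by an AI model. It has not been refereed.

\end{document}
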